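\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}

\title{\bfseries Sylvester's Four-Point Problem for Log-Concave Measures\\ and on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that four independent points from a log-concave density in the plane are in convex position with probability at most $1-\frac{35}{12\pi^2}$, with equality only for the uniform distribution on an ellipse. For uniform distributions on convex bodies this is Blaschke's theorem of 1917.

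More generally, the disc maximizes the expected number of vertices of a random polygon among all $(-1)$-concave measures, for every sample size and without any symmetry assumption. We determine the equality cases and show that the exponent $-1$ cannot be lowered. The inequalities follow from a comparison, in convex order, for the mass cut off by the line through two random points.

As a consequence, Blaschke's constant is also the best upper bound in the four-point problem for convex subsets of the two-dimensional sphere.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Sylvester's four-point problem of 1864 asks for the probability $q(\mu)$ that four independent points, with common distribution $\mu$ on $\R^2$, are the vertices of a convex quadrilateral. Its early history is told in \cite{Pfiefer}. If $\mu$ is uniform on a convex body, then by a theorem of Blaschke \cite{Blaschke}
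\begin{equation}\label{eq:blaschke}
  \frac23\le q(\mu)\le 1-\frac{35}{12\pi^2}=0.7044\ldots,
\end{equation}
and the extremal bodies are the triangles and the ellipses, respectively.

Let $P_n$ be the convex hull of $n$ independent points with an absolutely continuous distribution $\mu$, and let $v_n(\mu)$ be its expected number of vertices. Then $v_4=3+q$, and Efron's identity \cite{Efron} reads
\begin{equation}\label{eq:efron}
  v_n(\mu)=n\bigl(1-\E\,\mu(P_{n-1})\bigr).
\end{equation}
Groemer \cite{Groemer} extended the upper bound in \eqref{eq:blaschke} to all sample sizes and dimensions. In the plane his theorem says that ellipses maximize $v_n$ among convex bodies. For recent work on the probability of convex position see \cite{BBF,ConvexPosition}.
\smallskip

Some convexity is needed for such bounds, since $q$ is close to $1$ for a thin annulus, see \cite{SW}. It is therefore natural to ask whether the ellipse remains extremal among \emph{log-concave measures}, the usual functional counterpart of convex bodies. To our knowledge this question has been open. What is known beyond the uniform case are values for particular distributions. For the Gaussian measure, $q=\frac6\pi\arcsin\frac13$ by results of Maehara and Blatter, see \cite{Blatter,FNP}, and Gusakova \& Kabluchko \cite{GK} computed $q$ for the beta and beta prime families. The rearrangement inequalities of Paouris \& Pivovarov \cite{PP} apply to general densities, but they bound the \emph{area} of $P_n$. In \eqref{eq:efron} the polygon is instead measured by $\mu$ itself, which may be small where the polygon is large.

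The same difficulty occurs on the sphere. The problem was solved for the whole sphere by Maehara \& Martini \cite{MM} and for the half-sphere by Kabluchko \cite{Kabluchko}. Hack \& Pivovarov \cite{HP} proved an extremal inequality for the spherical mean width of random polytopes, but their result does not cover the area.

\subsection{The four-point inequality for convex measures}

We call a probability measure $\mu$ on $\R^2$ \emph{$(-1)$-concave} if it has a density of the form
\begin{equation}\label{eq:class}
  V^{-3},\qquad\text{where $V:\R^2\to(0,+\infty]$ is convex.}
\end{equation}
The name refers to Borell's hierarchy of convex measures \cite{Borell}. The class contains every log-concave density, because $e^{U/3}$ is convex whenever $U$ is.

We say that $\mu$ is \emph{projectively elliptic} if it is the image of the uniform distribution on an open ellipse under a projective transformation that sends no point of this open set to infinity. Throughout, $B$ is a disc of area one, and a convex body of area one is identified with its uniform distribution.

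\begin{theorem}[Four-Point Inequality]\label{thm:main}
Let $\mu$ be a $(-1)$-concave probability measure on $\R^2$ and let $n\ge4$. Then
\[
  v_n(\mu)\le v_n(B),\qquad\text{and in particular}\qquad q(\mu)\le 1-\frac{35}{12\pi^2}.
\]
For each $n$, equality holds if and only if $\mu$ is projectively elliptic. For log-concave $\mu$, equality holds if and only if $\mu$ is uniform on an ellipse.
\end{theorem}

We deduce this from a statement that does not involve $n$. Let $X,Y$ be independent with distribution $\mu$. The \emph{cut mass} $\alpha_\mu$ is the $\mu$-measure of the half-plane to the left of the directed line from $X$ to $Y$.

\begin{theorem}[Cut Mass Inequality]\label{thm:order}
Let $\mu$ be a $(-1)$-concave probability measure on $\R^2$. Then
\[
  \E\,\varphi(\alpha_\mu)\le \E\,\varphi(\alpha_B)
\]
for every continuous convex function $\varphi:[0,1]\to\R$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. We encode $\alpha_\mu$ by a function $z_\mu$ on $[0,\frac12]$, and the goal becomes $z_\mu\ge z_B$. A radial map centered at a Tukey median of $\mu$ turns $\mu$ into the uniform distribution on a convex body $L$. It yields $z_\mu\ge z_L$, but only up to the depth $a_0$ of the median, which in general is less than $\frac12$. The main observation is that this suffices: by the affine isoperimetric inequality and Wirtinger's inequality, $z_L(a_0)$ is already at least the \emph{maximum} of $z_B$. The remaining levels then follow from the monotonicity of $z_\mu$.

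\subsection{Spherical convex sets and the critical exponent}

The exponent in \eqref{eq:class} is the one produced by the gnomonic projection. For a convex set $K\subset\Sph^2$ define $v_n(K)$ and $q(K)$ using uniform points in $K$ and spherical convex hulls.

\begin{corollary}[Spherical Four-Point Inequality]\label{cor:sphere}
Let $K$ be a closed convex subset of a closed half-sphere of $\Sph^2$, with non-empty interior. Then $v_n(K)<v_n(B)$ for all $n\ge4$, and in particular
\[
  q(K)<1-\frac{35}{12\pi^2}.
\]
None of these constants can be improved.
\end{corollary}

The next result shows that Theorem \ref{thm:main} extends to no larger class in Borell's hierarchy.

\begin{theorem}[Critical Exponent]\label{thm:critical}
For every $\gamma\in(0,3)$ there is a probability measure $\mu$ on $\R^2$ with density $V^{-\gamma}$, $V$ convex, such that $q(\mu)>1-\frac{35}{12\pi^2}$.
\end{theorem}

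\noindent\textbf{Organization of the paper.}
Section \ref{sec:profile} introduces the function $z_\mu$, and Section \ref{sec:halfplanes} describes it through the half-planes at a point. Section \ref{sec:bodies} contains the two inequalities for convex bodies that we need. The radial comparison is carried out in Section \ref{sec:radial}. These ingredients are combined in Section \ref{sec:proofs}, and Section \ref{sec:critical} treats the critical exponent.

\section{The cut profile of a planar measure}\label{sec:profile}

We write $x\cdot y$ for the scalar product, $\|x\|$ for the Euclidean norm and $|A|$ for Lebesgue measure. A probability measure on $\R^2$ is called \emph{regular} if it has a density that is positive and continuous on an open convex set $\Omega$ and vanishes elsewhere. Every $(-1)$-concave measure is regular, with $\Omega=\interior\{V<\infty\}$. We may and do assume that $V=+\infty$ outside $\Omega$.

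The \emph{cut profile} of a regular measure $\mu$ is the continuous function
\begin{equation}\label{eq:profile}
  z_\mu(a):=a^2-2\,\E(a-\alpha_\mu)_+,\qquad a\in[0,1].
\end{equation}
Exchanging $X$ and $Y$ shows that $\alpha_\mu$ and $1-\alpha_\mu$ have the same distribution. Hence $\E\alpha_\mu=\frac12$ and
\begin{equation}\label{eq:symmetry}
  z_\mu(0)=z_\mu(1)=0,\qquad z_\mu(1-a)=z_\mu(a).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $\mu$ be regular. For $\varphi\in C^2[0,1]$ and $n\ge4$,
\begin{align}
  \E\,\varphi(\alpha_\mu)&=\int_0^1\varphi(a)\dd a-\frac12\int_0^1\varphi''(a)\,z_\mu(a)\dd a,\label{eq:phi}\\
  v_n(\mu)&=n(n-1)\,\E\,\alpha_\mu^{\,n-2}=n-12\binom n4\int_0^1a^{n-4}z_\mu(a)\dd a.\label{eq:vn}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula gives $\varphi(t)=\varphi(1)+\varphi'(1)(t-1)+\int_0^1\varphi''(a)(a-t)_+\dd a$. Take expectations once with $t=\alpha_\mu$ and once with $t$ uniform on $[0,1]$, and subtract. This proves \eqref{eq:phi}.

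An ordered pair of sample points is a counterclockwise edge of $P_n$ exactly if the other $n-2$ points lie to its left. This gives the first identity in \eqref{eq:vn}. The second is \eqref{eq:phi} for $\varphi(t)=t^{n-2}$.
\end{proof}

For $n=4$ we obtain
\begin{equation}\label{eq:q}
  q(\mu)=3\,\E(2\alpha_\mu-1)^2,
\end{equation}
the continuous form of the relation between convex quadrilaterals and $k$-edges in \cite{LVWW}.

\section{Half-planes through a point}\label{sec:halfplanes}

Let $\mu$ be regular, fix $x\in\Omega$, and measure angles at $x$ counterclockwise from some reference direction. For $\theta\in[0,2\pi]$ let $F(\theta)$ be the mass of the sector with apex $x$ and directions in $[0,\theta]$. Extend $F$ by $F(\theta+2\pi)=F(\theta)+1$. It is continuous and strictly increasing.

Let $H_x(\theta)$ be the closed half-plane formed by the directions in $[\theta,\theta+\pi]$. We label these half-planes by the parameter
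\[
  \tau(\theta):=F(\theta+\pi)+F(\theta),
\]
which is an increasing homeomorphism of $\R$ with $\tau(\theta+\pi)=\tau(\theta)+1$. Define $g_x=g_x^\mu$ by
\[
  g_x(\tau(\theta)):=\mu(H_x(\theta))=F(\theta+\pi)-F(\theta).
\]
An increment of $\tau$ is the sum of two positive increments of $F$, and the corresponding increment of $g_x$ is their difference. Therefore
\begin{equation}\label{eq:g}
  g_x(\tau+1)=1-g_x(\tau),\qquad |g_x(\tau)-g_x(\tilde\tau)|<|\tau-\tilde\tau|\quad\text{for }\tau\neq\tilde\tau.
\end{equation}
In particular $g_x$ has period $2$. A change of the reference direction only translates its argument.

Given $X=x$, the direction $\theta$ of $Y-x$ has distribution $\mathrm dF$. Moreover $\alpha_\mu=\mu(H_x(\theta))$ and $1-\alpha_\mu=\mu(H_x(\theta-\pi))$. Since $\alpha_\mu$ and $1-\alpha_\mu$ have the same distribution, adding the two contributions gives
\begin{equation}\label{eq:local}
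  z_\mu(a)=a^2-\int_\Omega\int_0^2\bigl(a-g_x(\tau)\bigr)_+\dd\tau\,\mu(\mathrm dx).
\end{equation}

The following lemma is a continuous version of the bound of Alon \& Gy\H{o}ri \cite{AG} and Peck \cite{Peck} on the number of $({\le}k)$-sets. It is also related to the $h$-functions of Wagner \& Welzl \cite{WW}.

\begin{lemma}[Monotonicity]\label{lem:monotone}
For every regular $\mu$, the function $z_\mu$ is non-decreasing on $[0,\frac12]$.
\end{lemma}

\begin{proof}
Put $M_x(t):=|\{\tau\in[0,2]:g_x(\tau)<t\}|$. The inner integral in \eqref{eq:local} equals $\int_0^aM_x(t)\dd t$, so it suffices to show that $M_x(t)\le2t$ for $0<t\le\frac12$.

We may assume that $g_x(\tau_0)<t$ for some $\tau_0$. Then $g_x(\tau_0+1)>1-t$ and $g_x(\tau_0+2)<t$. As $g_x$ is $1$-Lipschitz, the set $\{t\le g_x\le1-t\}$ has measure at least $2(1-2t)$ in a period. By \eqref{eq:g}, each of the sets $\{g_x<t\}$ and $\{g_x>1-t\}$ has measure $M_x(t)$ in a period. Hence $2M_x(t)\le2-2(1-2t)=4t$.
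\end{proof}

The \emph{depth} of a point $x\in\R^2$ is
\[
  D(x):=\min_{u\in\Sph^1}\mu\{y:(y-x)\cdot u\ge0\}\le\tfrac12 .
\]
It is continuous, tends to zero at infinity, and is positive exactly on $\Omega$. A maximizer of $D$ is called a \emph{Tukey median}. We need the following form of the ray basis theorem of Rousseeuw \& Ruts \cite{RR}.

\begin{lemma}[Tukey Median]\label{lem:median}
Let $o$ be a Tukey median of a regular measure $\mu$. Then the set of all $u\in\Sph^1$ with $\mu\{y:(y-o)\cdot u\ge0\}=D(o)$ is not contained in an open half-circle.
\end{lemma}

\begin{proof}
Suppose that $u\cdot e>0$ for all such $u$, and move $o$ to $o-\delta e$. Every half-plane with $u\cdot e>0$ strictly gains mass, because $o\in\Omega$. On the compact set $\{u\cdot e\le0\}$ the masses exceed $D(o)$, and they still do for small $\delta>0$. Thus $D(o-\delta e)>D(o)$, a contradiction.
\end{proof}

\section{Isoperimetric inequalities for the profile of a convex body}\label{sec:bodies}

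Let $L\subset\R^2$ be a convex body of area one, and put $u=(\cos\psi,\sin\psi)$ and $v=(-\sin\psi,\cos\psi)$. For $a\in(0,1)$ define $p=p(a,\psi)$ by
\[
  |\{x\in L:x\cdot u\ge p\}|=a .
\]
Write the chord that bounds this cap as $\{pu+tv:|t-c|\le\ell/2\}$, so that $\ell=\ell(a,\psi)>0$ is its length. Set
\[
  J(a):=\int_0^{2\pi}\ell(a,\psi)^2\dd\psi,\qquad
  \mathcal B(f,g):=\int_0^{2\pi}(fg-f'g')\dd\psi,
\]
where the primes denote derivatives in $\psi$.

The radial function of $L$ is locally Lipschitz in the direction and in the interior base point. So the endpoints of a chord through $\interior L$ depend on its line in a locally Lipschitz way. Consequently, for continuous $f$, the integral of $f$ over $\{x\in L:x\cdot u\ge p\}$ is a $C^1$ function of $(p,\psi)$. Its partial derivatives are the integrals of $-f$ and $tf$ over the chord. Taking $f=1$, we find that $p(a,\psi)$ is $C^1$ with
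\begin{equation}\label{eq:p}
  \partial_ap=-1/\ell,\qquad \partial_\psi p=c .
\end{equation}
For the moment $m(a,\psi):=\int_{\{x\in L:\,x\cdot u\ge p\}}x\dd x$ we then obtain Dupin's formulas
\[
  \partial_am=pu+cv,\qquad
  \partial_\psi m=\int_{c-\ell/2}^{c+\ell/2}(t-c)(pu+tv)\dd t=\frac{\ell^3}{12}\,v .
\]
Hence $h:=m\cdot u$ satisfies $h'=m\cdot v$ and
\begin{equation}\label{eq:h}
  h+h''=\frac{\ell^3}{12},\qquad \partial_ah=p,\qquad\partial_ah'=p' .
\end{equation}
Thus $h(a,\cdot)$ is the support function of a convex body $Z_a$ with radius of curvature $\ell^3/12$. The body $a^{-1}Z_a$ is the body of buoyancy, or Ulam floating body, of $L$, see \cite{HSW}.

The next identity is of Holditch type. For its interpretation through the affine length of the curve of buoyancy, see Zawalski \cite[Prop.~3.27]{Zawalski}.

\begin{lemma}\label{lem:holditch}
For every $a\in(0,1)$ we have $\mathcal B(p,p)+\frac14J(a)=2$, where $p=p(a,\cdot)$.
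\end{lemma}

\begin{proof}
The endpoint $\xi(\psi)=pu+(c+\ell/2)v$ traces a closed Lipschitz curve in $\bd L$. Fix $x_0\in\interior L$ and replace $p$ by $(1-s)p+s\,x_0\cdot u$, $0\le s\le1$. This deforms $\xi$ within $\bd L$ into the radial parametrization about $x_0$. So $\xi$ has degree one, and $\int_0^{2\pi}\det(\xi,\xi')\dd\psi=2|L|=2$.

By \eqref{eq:p}, $\xi'=-\frac\ell2u+(p+c'+\frac{\ell'}2)v$ almost everywhere. Therefore
\[
  \det(\xi,\xi')=p^2+p\Bigl(c'+\frac{\ell'}2\Bigr)+\frac{c\ell}2+\frac{\ell^2}4 .
\]
Integrating the second term by parts and using $p'=c$ proves the lemma.
\end{proof}

\begin{proposition}[Area Formula]\label{prop:area}
For $a\in(0,1)$ we have $z_L(a)=|Z_a|$ and
\begin{equation}\label{eq:ode}
  \frac{\mathrm d^2z_L}{\mathrm da^2}=2-\frac13J(a).
\end{equation}
\end{proposition}

\begin{proof}
Describe an ordered pair of points by the half-plane $\{x\cdot u\ge p\}$ to its left and by its coordinates $t_1>t_2$ on the boundary line. The Blaschke--Petkantschin formula gives the volume element $(t_1-t_2)\dd t_1\dd t_2\dd p\dd\psi$. Integration over $t_1,t_2$ yields $\ell^3/6$, and $|\mathrm dp|=\mathrm da/\ell$. So $\alpha_L$ has density $J/6$, and \eqref{eq:ode} follows from \eqref{eq:profile}.

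Write $h_a=h(a,\cdot)$, $p_a=p(a,\cdot)$ and $A(a):=|Z_a|=\frac12\mathcal B(h_a,h_a)$. By \eqref{eq:h}, the map $a\mapsto h_a$ is differentiable in the $C^1$ norm, with derivative $p_a$. Hence $\frac{\mathrm dA}{\mathrm da}=\mathcal B(h_a,p_a)$. Integration by parts gives
\[
  \mathcal B(h_b,p_b)-\mathcal B(h_a,p_a)
  =\mathcal B(h_b-h_a,p_b)+\int_0^{2\pi}\frac{\ell(a,\psi)^3}{12}\,(p_b-p_a)\dd\psi .
\]
Divide by $b-a$ and let $b\to a$. By \eqref{eq:p} and Lemma \ref{lem:holditch},
\[
  \frac{\mathrm d^2A}{\mathrm da^2}=\mathcal B(p_a,p_a)-\frac1{12}J(a)=2-\frac13J(a).
\]
Thus $z_L-A$ is affine. As $a\to0$ or $a\to1$, the body $Z_a$ shrinks to a point. By \eqref{eq:symmetry}, $z_L-A$ therefore vanishes at both ends, and so it vanishes identically.
\end{proof}

The planar \emph{affine isoperimetric inequality}, see \cite[Sec.~10.5]{Schneider}, states that a convex body $Z$ with positive continuous radius of curvature $R(\psi)$ satisfies
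\[
  \Bigl(\int_0^{2\pi}R^{2/3}\dd\psi\Bigr)^3\le8\pi^2|Z|,
\]
with equality if and only if $Z$ is an ellipse. Applied to $Z_a$, it becomes
\begin{equation}\label{eq:affine}
  z_L(a)\ge z_*\Bigl(\frac{J(a)}8\Bigr)^3,\qquad\text{where}\quad z_*:=\frac4{9\pi^2}.
\end{equation}

\begin{example}\label{ex:disc}
For the disc $B$ each $Z_a$ is a disc, so \eqref{eq:affine} is an equality. A cap of half-angle $t$ has area $a=(t-\sin t\cos t)/\pi$ and $J(a)=8\sin^2t$. Thus $z_B(a)=z_*\sin^6t$. In particular, $z_B$ is strictly increasing on $[0,\frac12]$, with maximum $z_B(\frac12)=z_*$.
\end{example}

\begin{proposition}[Profile Inequality for Convex Bodies]\label{prop:bodies}
We have $z_L\ge z_B$ on $[0,\frac12]$.
\end{proposition}

\begin{proof}
Write $z=z_L$ and use dots for derivatives in $a$. By \eqref{eq:ode} and \eqref{eq:affine},
\[
  \ddot z\ge2-\tfrac83(z/z_*)^{1/3}.
\]
Since $\alpha_L$ has a density, $z\in C^1[0,1]$ and $z(0)=\dot z(0)=0$. On $(0,\frac12]$ we have $z>0$ by Proposition \ref{prop:area}, and $\dot z\ge0$ by Lemma \ref{lem:monotone}. Multiplying by $2\dot z$ and integrating, we get
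\begin{equation}\label{eq:firstorder}
  \dot z^2\ge4z\bigl(1-(z/z_*)^{1/3}\bigr),
\end{equation}
with equality for $L=B$. The function
\[
  \Theta(y):=\int_0^y\frac{\mathrm ds}{2\sqrt{s\,(1-(s/z_*)^{1/3})}}
\]
is finite and strictly increasing on $[0,z_*]$, and $\Theta(z_B(a))=a$ for $a\le\frac12$.

If $z(a)<z_*$, then $z<z_*$ on $[0,a]$, and \eqref{eq:firstorder} gives $\Theta(z(a))\ge a$. Hence $z(a)\ge z_B(a)$. If $z(a)\ge z_*$, the same conclusion follows from Example \ref{ex:disc}.
\end{proof}

At the depth of a Tukey median a stronger bound holds.

\begin{proposition}[The Profile at the Median Level]\label{prop:level}
Let $0\in\interior L$ and $a_0\in(0,\frac12]$. Suppose that the set of all $u\in\Sph^1$ with $|\{x\in L:x\cdot u\ge0\}|=a_0$ is not contained in an open half-circle. Then
\[
  z_L(a_0)\ge z_* .
\]
If every line through $0$ bisects $L$ and $z_L(\frac12)=z_*$, then $L$ is an ellipse.
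\end{proposition}

\begin{proof}
The set in question is the zero set of $p=p(a_0,\cdot)$. Its complement is thus a union of disjoint open arcs of length at most $\pi$, and $p$ vanishes at their endpoints. On each arc, Wirtinger's inequality gives $\int p^2\le\int(p')^2$. So $\mathcal B(p,p)\le0$. Lemma \ref{lem:holditch} now yields $J(a_0)\ge8$, and \eqref{eq:affine} gives $z_L(a_0)\ge z_*$.

Under the last assumptions, $p=c=0$ at the level $a=\frac12$. Hence $\ell/2$ is the radial function of $L$ in the direction $v$, and $J(\frac12)=8$. Equality holds in \eqref{eq:affine}, so $Z_{1/2}$ is a translate of a centered ellipse $E$. The radius of curvature of $E$ is proportional to $h_E^{-3}$, where $h_E$ is its support function. By \eqref{eq:h}, $\ell$ is proportional to $1/h_E(u)$. So $L$ is a rotated dilate of the polar ellipse of $E$.
\end{proof}

\section{A radial comparison with convex bodies}\label{sec:radial}

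In this section $\mu$ is $(-1)$-concave with density $V^{-3}$, and $0\in\Omega$. We first note that
\begin{equation}\label{eq:growth}
  V(x)\ge c_0(1+\|x\|)\qquad\text{for some }c_0>0 .
\end{equation}
Indeed, $S:=\{V\le V(0)+1\}$ is a convex neighbourhood of $0$ of finite area. It is therefore bounded, and by convexity $V$ grows at least linearly at infinity. Next, suppose that $V(y)=t<1$. Then $V\le(V(0)+2)t$ on $(1-t)y+tS$, and this set has mass at least $|S|(V(0)+2)^{-3}t^{-1}$. Since the mass is at most one, $V$ is bounded away from zero.

For $x\in\R^2$ and $u\in\Sph^1$ define
\[
  W(x):=\Bigl(2\int_0^1rV(rx)^{-3}\dd r\Bigr)^{-1/2},\qquad
  \rho(u):=\Bigl(2\int_0^\infty rV(ru)^{-3}\dd r\Bigr)^{1/2}.
\]
By \eqref{eq:growth} both are positive and finite. Let $L$ be the star-shaped set with radial function $\rho$. It was introduced by Ball \cite{Ball} for log-concave densities, and its convexity for convex measures is due to Bobkov \cite{Bobkov}, see also \cite{CFPP}. We also need the convexity of $W$, which has the same proof.

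\begin{lemma}[Radial Map]\label{lem:radial}
The function $W$ is convex, and $L$ is a convex body of area one with $0\in\interior L$. The map
\[
  \Lambda(x):=\frac{x}{W(x)}
\]
is a bijection from $\Omega$ to $\interior L$. It preserves each ray from $0$ and sends $\mu$ to the uniform distribution on $L$.
\end{lemma}

\begin{proof}
We use the following case of the Borell--Brascamp--Lieb theorem \cite{Borell,BL}: if $U:\R^2\times\R\to(0,+\infty]$ is convex, then so is $x\mapsto(\int_\R U(x,s)^{-3}\dd s)^{-1/2}$.

For $t>0$ take $U(x,s)=sV(x/s)$ if $s>t$, and $U=+\infty$ otherwise. After the substitution $r=1/s$, we see that
\[
  x\mapsto\Bigl(2\int_0^{1/t}rV(rx)^{-3}\dd r\Bigr)^{-1/2}
\]
is convex. For $t=1$ this function is $W$. Its limit as $t\to0^+$ is the gauge function of $L$.

In polar coordinates,
\begin{equation}\label{eq:lambda}
  \Lambda(ru)=\lambda_u(r)\,u,\qquad\text{where}\quad\tfrac12\lambda_u(r)^2=\int_0^rtV(tu)^{-3}\dd t .
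\end{equation}
While $ru$ runs through $\Omega$, the value $\lambda_u(r)$ increases strictly through $[0,\rho(u))$, and $\lambda_u\dd\lambda_u=V(ru)^{-3}\,r\dd r$. This proves the remaining assertions.
\end{proof}

\begin{lemma}[Caps]\label{lem:caps}
Let $x\in\Omega\setminus\{0\}$, and let $y\mapsto\beta+b\cdot y$ be an affine minorant of $W$ that agrees with $W$ at $x$. Then $\beta>0$. The map $w\mapsto\tilde w:=(w-b)/\beta$ is a bijection from $\{w:w\cdot\Lambda(x)=1\}$ to $\{\tilde w:\tilde w\cdot x=1\}$, and
\begin{equation}\label{eq:caps}
  \{y\in\Omega:w\cdot\Lambda(y)\ge1\}\subset\{y\in\Omega:\tilde w\cdot y\ge1\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=ru$. The function $t\mapsto W(tx)=tr/\lambda_u(tr)$ is differentiable at $t=1$, so its derivative there is $b\cdot x$. Hence, by \eqref{eq:lambda},
\[
  \beta=W(x)-b\cdot x=\frac{r^2\lambda_u'(r)}{\lambda_u(r)^2}>0 .
\]
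The condition $w\cdot\Lambda(x)=1$ means $w\cdot x=\beta+b\cdot x$, that is, $\tilde w\cdot x=1$. Finally, if $w\cdot\Lambda(y)\ge1$, then $w\cdot y\ge W(y)\ge\beta+b\cdot y$, and so $\tilde w\cdot y\ge1$.
\end{proof}

\begin{proposition}[Radial Comparison]\label{prop:comparison}
We have
\[
  z_\mu(a)\ge z_L(a)\qquad\text{for }0\le a\le D(0).
\]
If $D(0)=\frac12$ and $z_\mu(\frac12)=z_L(\frac12)$, then $W$ is affine on $\Omega$.
\end{proposition}

\begin{proof}
Fix $x\in\Omega\setminus\{0\}$. We compare $g:=g^\mu_x$ with $\hat g:=g^L_{\Lambda(x)}$, taking $x/\|x\|$ as the reference direction for both. Let $m_+$ and $m_-$ be the masses to the left and to the right of the line $\R x$. They are the same for $\mu$ and $L$, because $\Lambda$ preserves rays. For the same reason, $0$ has the same depth for $\mu$ and $L$.

The half-planes with $\theta\in[0,\pi]$ contain the origin, so their mass is at least $D(0)$. For $a\le D(0)$ they do not contribute to \eqref{eq:local}.

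The half-planes with $\theta\in(-\pi,0)$ are those that miss the origin. The line $\R x$ splits such a half-plane into a left part of mass $s_+=F(\theta+\pi)$ and a right part of mass $s_-=-F(\theta)$. Its total mass is $s_++s_-$ and its parameter is $\tau=s_+-s_-$. For both measures, this parameter runs through the same interval $I=(-m_-,m_+)$.

Let $\tau\in I$. Write the half-plane at $\Lambda(x)$ with parameter $\tau$ as $\{y:w\cdot y\ge1\}$, and let $s_\pm$ be the areas of its two parts in $L$. Let $\tilde s_\pm$ be the $\mu$-masses of the two parts of the half-plane $\{y:\tilde w\cdot y\ge1\}$ at $x$, and put $\tilde\tau=\tilde s_+-\tilde s_-$. Since $\Lambda$ preserves mass and each side of $\R x$, the inclusion \eqref{eq:caps} gives $\tilde s_\pm\ge s_\pm$. By \eqref{eq:g},
\begin{equation}\label{eq:compare}
  g(\tau)\ge g(\tilde\tau)-|\tilde\tau-\tau|
  \ge(\tilde s_++\tilde s_-)-(\tilde s_+-s_+)-(\tilde s_--s_-)=\hat g(\tau).
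\end{equation}
Therefore $\int_0^2(a-g)_+\dd\tau\le\int_0^2(a-\hat g)_+\dd\tau$. Integrating in $x$ with respect to $\mu$, and using \eqref{eq:local} and Lemma \ref{lem:radial}, we obtain $z_\mu(a)\ge z_L(a)$.

Now assume that $D(0)=\frac12$ and $z_\mu(\frac12)=z_L(\frac12)$. Every line through $0$ then bisects $L$, so $\hat g<\frac12$ on $I$. By continuity in $\tau$, equality forces $g=\hat g$ on $I$ for $\mu$-almost every $x$. Fix one such $x$. The strict inequality in \eqref{eq:g} shows that $\tilde\tau=\tau$ in \eqref{eq:compare}, and then $\tilde s_\pm=s_\pm$. So the two sets in \eqref{eq:caps} have equal mass for every admissible $w$.

It follows that the open set $\{y\in\Omega:\tilde w\cdot y>1,\ w\cdot y<W(y)\}$ has mass zero, and hence is empty. By continuity, every $y\in\Omega$ with $\tilde w\cdot y=1$ satisfies
\[
  W(y)\le w\cdot y=\beta+b\cdot y\le W(y).
\]
The lines $\{\tilde w\cdot y=1\}$ comprise all lines through $x$ other than $\R x$. Thus $W(y)=\beta+b\cdot y$ on a dense subset of $\Omega$, and hence on $\Omega$.
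\end{proof}

\section{The four-point inequality in the plane and on the sphere}\label{sec:proofs}

\begin{theorem}[Profile Inequality]\label{thm:profile}
Let $\mu$ be a $(-1)$-concave probability measure on $\R^2$. Then $z_\mu\ge z_B$ on $[0,1]$. The two functions coincide if and only if $\mu$ is projectively elliptic, and in that case $V$ is affine on $\Omega$.
\end{theorem}

\begin{proof}
Translate $\mu$ so that the origin is a Tukey median, put $a_0:=D(0)$, and let $L$ be the body from Lemma \ref{lem:radial}. For $a\le a_0$, Propositions \ref{prop:comparison} and \ref{prop:bodies} give
\[
  z_\mu(a)\ge z_L(a)\ge z_B(a).
\]

A half-plane with $0$ on its boundary has the same mass for $\mu$ and $L$. By Lemma \ref{lem:median}, $L$ therefore satisfies the hypothesis of Proposition \ref{prop:level}. For $a_0\le a\le\frac12$ we apply, in this order, Lemma \ref{lem:monotone}, Proposition \ref{prop:comparison}, Proposition \ref{prop:level} and Example \ref{ex:disc}:
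\begin{equation}\label{eq:chain}
  z_\mu(a)\ge z_\mu(a_0)\ge z_L(a_0)\ge z_*\ge z_B(a).
\end{equation}
The range $a\ge\frac12$ follows from \eqref{eq:symmetry}.

Suppose that $z_\mu\equiv z_B$. Then \eqref{eq:chain} gives $z_B(a_0)\ge z_*$. So $a_0=\frac12$, and $z_\mu(\frac12)=z_L(\frac12)=z_*$. By Proposition \ref{prop:level}, $L$ is an ellipse. By Proposition \ref{prop:comparison}, $\Lambda(y)=y/(\beta+b\cdot y)$ is projective on $\Omega$. Hence $\mu$ is projectively elliptic. Its density is the Jacobian $\beta(\beta+b\cdot y)^{-3}$ of $\Lambda$, so $V$ is affine on $\Omega$.

Conversely, a projective transformation that is finite on an open ellipse maps its caps to caps of the image. It either preserves the orientation of all triples of points in the ellipse or reverses all of them. It therefore leaves the distribution of the cut mass unchanged.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:order}]
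For convex $\varphi\in C^2[0,1]$, Theorem \ref{thm:order} follows from Theorem \ref{thm:profile} and \eqref{eq:phi}. The general case follows by uniform approximation.

In the same way, \eqref{eq:vn} gives $v_n(\mu)\le v_n(B)$. The profiles are continuous and the weight $a^{n-4}$ is positive on $(0,1)$, so equality holds if and only if $z_\mu\equiv z_B$. Finally, let $\mu$ be log-concave and extremal. Then $V$ is affine and $\log V$ is convex on $\Omega$, which forces $V$ to be constant there. So $b=0$ in the preceding proof, and $\Omega$ is an ellipse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
We may assume that $K\subset\{x_3\ge0\}$. The equator has measure zero. The gnomonic projection $x\mapsto(x_1/x_3,x_2/x_3)$ maps the open half-sphere onto $\R^2$ and spherical convex hulls to convex hulls. It sends the uniform distribution on $K$ to a density proportional to $(1+\|y\|^2)^{-3/2}$ on a convex set. Here $V$ is a multiple of $\sqrt{1+\|y\|^2}$, which is convex and is not affine on any open set. Theorem \ref{thm:profile} and \eqref{eq:vn} give the strict inequality.

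Now take caps about the pole whose radii tend to zero. After rescaling, the projected measures converge in total variation to the uniform distribution on a disc. So the constants are optimal.
\end{proof}

\section{The critical exponent}\label{sec:critical}

We perturb the uniform distribution on the unit disc. For a positive bounded function $f$ on this disc, let $q[f]$ be the value of $q$ for the density proportional to $f$. This is a bounded quartic form in $f$ divided by $(\int f)^4$, so it is smooth near $f=1$ in $L^\infty$.

\begin{lemma}\label{lem:variation}
The derivative of $q[\cdot]$ at $f=1$ in the direction $x_1^2$ equals $21/(160\pi^2)$.
\end{lemma}

\begin{proof}
The functional $q[\cdot]$ is invariant under rotations and under multiplication of $f$ by constants. The required number is therefore half the derivative at $\delta=0$ along the probability densities
\[
  f_\delta(x)=\frac1\pi\Bigl(1+\delta\bigl(\|x\|^2-\tfrac12\bigr)\Bigr).
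\]
For $t\in(0,\pi)$ write $s=\sin t$ and $c=\cos t$. The half-plane $\{x_1\ge c\}$ has mass
\[
  a(t)+\frac\delta\pi\int_0^t\Bigl(\sin^2\theta-\frac43\sin^4\theta\Bigr)\dd\theta
  =a(t)+\delta\,\frac{s^3c}{3\pi},\qquad\text{where}\quad a(t):=\frac{t-sc}\pi .
\]
By the Blaschke--Petkantschin formula, the half-angle $t$ of the cap to the left of two random points has density
\[
  2\pi s\iint_{-s<y_1<y_2<s}(y_2-y_1)\,f_\delta(c,y_1)f_\delta(c,y_2)\dd y_1\dd y_2
  =\frac8{3\pi}\Bigl(s^4+\delta\bigl(s^4-\tfrac65s^6\bigr)\Bigr)+O(\delta^2).
\]
Note that $s^4-\frac65s^6=\frac15(s^5c)'$ and $a'=2s^2/\pi$, where the primes now denote derivatives in $t$. Using \eqref{eq:q} and integrating by parts twice, we obtain
\begin{align*}
  \frac{\mathrm d}{\mathrm d\delta}\Big|_{\delta=0}q[f_\delta]
  &=\frac8\pi\int_0^\pi\Bigl(\frac4{3\pi}(2a-1)s^7c+\frac15(2a-1)^2(s^5c)'\Bigr)\dd t\\
  &=-\frac{32}{15\pi^2}\int_0^\pi(2a-1)s^7c\dd t
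   =\frac{16}{15\pi^3}\int_0^\pi s^{10}\dd t=\frac{21}{80\pi^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For small $\eta>0$ consider, on the unit disc,
\[
  f_{\gamma,\eta}(x):=\Bigl(1+\frac{\eta x_1}\gamma\Bigr)^{-\gamma}
  =1-\eta x_1+\frac{\eta^2}2\Bigl(1+\frac1\gamma\Bigr)x_1^2+O(\eta^3).
\]
After normalization this density has the form $V^{-\gamma}$, with $V$ affine on the disc and infinite outside. The function $f_{3,\eta}$ is the Jacobian of the projective map $x\mapsto x/(1+\eta x_1/3)$, which takes the disc to an ellipse. So it defines a projectively elliptic measure, and $q[f_{3,\eta}]=q(B)$. By Lemma \ref{lem:variation},
\[
  q[f_{\gamma,\eta}]-q(B)=q[f_{\gamma,\eta}]-q[f_{3,\eta}]
  =\frac{21}{320\pi^2}\Bigl(\frac1\gamma-\frac13\Bigr)\eta^2+O(\eta^3).
\]
For $\gamma<3$ and small $\eta$ this is positive.
\end{proof}

\begin{remark}[Questions not settled here]
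Our results concern the upper bound in \eqref{eq:blaschke}. We do not determine the infimum of $q$ over log-concave measures or over spherical convex sets. The proof of Proposition \ref{prop:level} is specific to the plane, and we make no claim in higher dimensions. Finally, the bound in Corollary \ref{cor:sphere} does not depend on the area of $K$. One may ask whether
\[
  q(K)\overset{?}{\le}q(C)
\]
holds for the spherical cap $C$ with the same area as $K$.
\end{remark}

\end{document}
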